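\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{qn}[equation]{Question}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\sat}{{\rm sat}}
\newcommand{\mm}{\mathfrak m}

\subjclass[2010]{20G15 (20G10)}
\keywords{$G$-complete reducibility; saturation; maximal connected subgroups}

\title{$G$-complete reducibility and maximal connected subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a connected reductive subgroup of a connected reductive group $G$
in characteristic $p>0$. Bate, B\"ohm, Litterick, Martin and R\"ohrle proved
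that $H$-completely reducible subgroups of $H$ are $G$-completely reducible
once $p$ reaches an explicit bound $d(G)$. We give a short uniform proof,
which also lowers the bound to the Coxeter number of $G$. The proof is an
induction through maximal connected subgroups. Beyond basic theory it uses
only the Borel--Tits theorem, the linkage principle and the logarithm on
unipotent elements.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$
be a connected reductive group over $k$. In Serre's terminology \cite{serre2},
a closed subgroup $K$ of $G$ is \emph{$G$-completely reducible} ($G$-cr) if
every parabolic subgroup of $G$ containing $K$ has a Levi subgroup containing
$K$. It is \emph{$G$-irreducible} ($G$-ir) if the only parabolic subgroup
containing it is $G$. For $G=\GL(V)$ these conditions say that the $K$-module
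$V$ is semisimple and simple, respectively.

\begin{qn}
\label{qn:ascent}
Let $H$ be a connected reductive subgroup of $G$. For which $p$ is every
$H$-completely reducible subgroup of $H$ also $G$-completely reducible?
\end{qn}

Small primes have to be excluded. The $p$th symmetric power of the natural
$\SL_2$-module is not semisimple, so for $n>p$ there is a connected reductive
subgroup of $\GL_n$ which is not itself $\GL_n$-cr. Bate, B\"ohm, Litterick,
Martin and R\"ohrle \cite[Thm.~1.3]{BBLMR} showed that $p\ge d(G)$ suffices.
For simple $G$, their invariant $d(G)$ and the Coxeter number $h(G)$ take the
following values.
\begin{center}
\begin{tabular}{c|*{9}{c}}
$G$ & $A_n$ & $B_n\ (n\ge3)$ & $C_n\ (n\ge2)$ & $D_n\ (n\ge4)$
 & $E_6$ & $E_7$ & $E_8$ & $F_4$ & $G_2$\\ \hline
$d(G)$ & $n+1$ & $2n+1$ & $2n$ & $2n$ & $27$ & $56$ & $248$ & $26$ & $7$\\
$h(G)$ & $n+1$ & $2n$ & $2n$ & $2n-2$ & $12$ & $18$ & $30$ & $12$ & $6$
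\end{tabular}
\end{center}
In general each invariant is the maximum over the simple factors, and is $1$
for a torus. Thus $h(G)\le d(G)$, and our main result contains theirs.

\begin{thm}
\label{thm:main}
Suppose $p\ge h(G)$, and let $H$ be a connected reductive subgroup of $G$.
Then every $H$-completely reducible closed subgroup $K$ of $H$ is
$G$-completely reducible.
\end{thm}

\noindent By the example above, the bound is sharp for $\GL_n$.

The proof in \cite{BBLMR} is the last link of a long chain. A type-by-type
analysis of reductive pairs, together with \cite[Cor.~3.36]{BMR}, reduces the
problem to $G=\GL(V)$. That case is \cite[Thm.~1.3]{BHMR}. It is deduced from
Jantzen's semisimplicity theorem \cite{jantzen0}, the tensor product theorems
of Steinberg and of Serre \cite{serre0}, and Serre's theorem on modules of
small height \cite[Thm.~5.4]{serre2}. The last of these is proved by
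saturation and depends on \cite[Thm.~4.4]{serre2}, hence on the work of
Jantzen, McNinch \cite{mcninch} and Liebeck--Seitz \cite{LS}; see the account
in \cite[\S1]{BHMR}.

We use none of these theorems, but we keep the notion of a saturated subgroup,
due to Nori \cite{nori} and Serre \cite{serre1}. The idea is as follows.
Suppose $K$ is $H$-ir and lies in a parabolic subgroup $P$ of $G$. Then
$H\cap P$ has reductive identity component. If $H$ is saturated, the number of
components of $H\cap P$ is prime to $p$, and a vanishing result for $H^1$ puts
$H\cap P$ in a Levi subgroup of $P$. The obstacle is that $H$ need not be
saturated, because its embedding may involve Frobenius twists. However, a
semisimple \emph{maximal} connected subgroup of a simple group is always
saturated when $p\ge h(G)$ (Proposition~\ref{prop:maximal}), and induction on
$\dim G$ lets us replace $H$ by such a subgroup.

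The method also removes the hypothesis $p\ge d(G)$ from the second main
theorem of \cite{BBLMR}. Saturated closures are defined in
Section~\ref{sub:sat}.

\begin{cor}
\label{cor:sat}
In the setting of Theorem~\ref{thm:main}, suppose that $p>h(G)$ or that
$[G,G]$ is simply connected. Then $H^\sat$ is connected and reductive, and
$K^\sat$ is $H^\sat$-completely reducible.
\end{cor}

Section~\ref{sec:prelim} states the results that we quote.
Section~\ref{sec:reductive} treats reductive subgroups with a prime-to-$p$
number of components, and Section~\ref{sec:maximal} treats maximal connected
subgroups. The two are combined in Section~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:prelim}

Algebraic groups are identified with their $k$-points and subgroups are
closed. Simple and semisimple groups are connected, and a simple group may
have a finite centre. Modules are rational and finite-dimensional, and
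cocycles are morphisms of varieties. We write $S^\circ$ for the identity
component of $S$ and $R_u(S)$ for its unipotent radical.

\subsection{Coxeter numbers}
\label{sub:coxeter}
The greatest height of a root of $G$ is $h(G)-1$. Hence $h(L)\le h(G)$ for
each Levi subgroup $L$ of $G$. By Chevalley's commutator formula, every
connected unipotent subgroup of $G$ has nilpotency class less than $h(G)$.

\subsection{Complete reducibility}
We need the usual formal properties of the definition.

\begin{lem}[{\cite[Lem.~2.12]{BMR}, \cite[Prop.~3.2]{serre2}}]
\label{lem:formal}
Let $K$ be a subgroup of $G$.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $f\colon G\to G'$ be a surjective homomorphism. If $K$ is $G$-cr,
then $f(K)$ is $G'$-cr. The converse holds if $\ker f$ is central.
\item If $G=G_1\times\dots\times G_r$, then $K$ is $G$-cr if and only if its
image in each $G_i$ is $G_i$-cr.
\item If $K$ lies in a Levi subgroup $L$ of $G$, then $K$ is $G$-cr if and
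only if it is $L$-cr.
\end{enumerate}
\end{lem}

\begin{thm}[{Borel--Tits \cite{BT}; see \cite[\S30.3]{humphreys}}]
\label{thm:BT}
Every subgroup $S$ of $G$ lies in a parabolic subgroup $P$ with
$R_u(S)\subseteq R_u(P)$. In particular, $S^\circ$ is reductive if $S$ is
$G$-cr.
\end{thm}

\subsection{Linkage}
\label{sub:linkage}
Let $S$ be simple and simply connected. Fix a maximal torus and a Borel
subgroup containing it. Let $X$ be the weight lattice, $\Phi$ the root system,
$W$ the Weyl group and $\rho$ half the sum of the positive roots. Write
$L(\lambda)$ for the simple module of highest weight $\lambda$.

\begin{thm}[{\cite[II.6.17, II.6.2]{jantzen}}]
\label{thm:linkage}
If $H^1(S,L(\lambda))\ne0$, then $\lambda+\rho$ and $\rho$ lie in the same
orbit of $W\ltimes p\mathbb Z\Phi$ on $X$. Each orbit contains exactly one
$\mu$ with $0\le\langle\mu,\beta^\vee\rangle\le p$ for all roots $\beta>0$.
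\end{thm}

\subsection{Saturation}
\label{sub:sat}
In this subsection we assume that $p\ge h(G)$, and that $[G,G]$ is simply
connected if $p=h(G)$.

\begin{thm}[{\cite[Part II, Thm.~3]{serre1}, \cite[\S6]{BDP}}]
\label{thm:log}
There is a unique $G$-equivariant isomorphism $\log$ from the unipotent
variety of $G$ to the nilpotent variety of $\Lie(G)$ with the following
property. If $U$ is the unipotent radical of a Borel subgroup, and $\Lie(U)$
is given the Baker--Campbell--Hausdorff group law, then $\log$ restricts to an
isomorphism of algebraic groups $U\to\Lie(U)$ whose differential is the
identity.
\end{thm}

Let $\exp$ be the inverse of $\log$, and put $u^t=\exp(t\log u)$ for $u$
unipotent and $t\in k$. For $t\in\mathbb F_p$ this is the ordinary power. A
subgroup $S$ is \emph{saturated} if $u^t\in S$ for all unipotent $u\in S$ and
all $t\in k$. Intersections of saturated subgroups are saturated, so every
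subgroup $S$ lies in a smallest saturated subgroup $S^\sat$. The next
observations are Serre's \cite{serre1}.

\begin{lem}
\label{lem:sat}
Parabolic subgroups and Levi subgroups of $G$ are saturated. If $S$ is
saturated, then so is $S^\circ$, and $(S:S^\circ)$ is prime to $p$.
\end{lem}

\begin{proof}
A unipotent element $u$ of a parabolic subgroup $P$ lies in a Borel subgroup
$B\subseteq P$, and then $u^t\in B$. Levi subgroups are centralisers of tori,
so they are saturated by equivariance. If $S$ is saturated and $u\in S$ is
unipotent, then the connected group $\{u^t\mid t\in k\}$ lies in $S^\circ$. So
$S^\circ$ is saturated and contains all unipotent elements of $S$. By the
Jordan decomposition, $S/S^\circ$ has no element of order $p$.
\end{proof}

\section{\texorpdfstring{$G$}{G}-complete reducibility and reductivity}
\label{sec:reductive}

The conclusion of Proposition~\ref{prop:reductive} below is known under a
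weaker bound on $p$ \cite[Thm.~4.4]{serre2}, by the case analysis mentioned in
the introduction. A uniform proof for $p>2\dim V-2$, with $V$ a faithful
$G$-module, is given in \cite[\S3]{BHMR}. We prove what we need directly. As
in \cite{LS}, we show that $H^1$ vanishes on the layers of a unipotent
radical. The count of roots in the next proof is a variant of the estimates
of Serre \cite{serre0} and Jantzen \cite{jantzen0} for
$\sum_{\beta>0}\langle\lambda,\beta^\vee\rangle$. We replace each term by its
digit sum, so that $\lambda$ need not be restricted.

\begin{lem}
\label{lem:H1}
Let $S$ be a linear algebraic group with $S^\circ$ reductive and
$(S:S^\circ)$ prime to $p$. Let $U$ be the unipotent radical of a Borel
subgroup of $S^\circ$, and let $V$ be an $S$-module such that
\begin{equation}
\label{eq:length}
(u_1-1)\cdots(u_{p-1}-1)V=0\quad\text{for all }u_1,\dots,u_{p-1}\in U.
\end{equation}
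Then $H^1(S,V)=0$.
\end{lem}

\begin{proof}
\emph{Step 1: reductions.}
Given a cocycle $z$, we need a fixed point for the affine action
$v\mapsto gv+z(g)$. A fixed point of $S^\circ$ suffices, as we can average it
over $S/S^\circ$. Now $S^\circ$ is a commuting product of a torus and simple
groups, and the torus has a fixed point. The fixed points of one factor, if
there are any, form an $S^\circ$-stable coset of an $S^\circ$-submodule of
$V$, so we can treat the factors in turn. Thus we may assume that $S$ is
simple, and also simply connected. Since \eqref{eq:length} passes to
composition factors, we may assume $V=L(\lambda)$, with notation as in
Section~\ref{sub:linkage}.

Suppose $0\to V\to E\to k\to0$ does not split. Then $\lambda\ne0$, as $S$ is
perfect. So $U$ acts non-trivially on $V$, and \eqref{eq:length} forces $p>2$.
Hence $\Lie(S)$ is perfect. If $\lambda\in pX$, then $\Lie(S)$ kills $V$ and
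$E/V$, so it kills $E$. In that case $E$ is the Frobenius twist of a non-split
extension with $L(\lambda/p)$ in place of $V$, and \eqref{eq:length} still
holds for this module. So we may assume $\lambda\notin pX$.

\smallskip
\emph{Step 2: an upper bound.}
Put $a_\beta=\langle\lambda,\beta^\vee\rangle$, and let $\delta(n)$ be the sum
of the base $p$ digits of $n$. We claim that
\begin{equation}
\label{eq:digits}
\sum_{\beta>0}\delta(a_\beta)\le p-2.
\end{equation}
Let $I\subseteq\End(V)$ be the span of the operators $u-1$ with $u\in U$, so
that $I^{p-1}=0$. For $\alpha>0$, write the action of the root subgroup as
$x_\alpha(t)=\sum_n t^ne_\alpha^{(n)}$. Then $e_\alpha^{(n)}\in I$ for $n>0$,
and $e_\alpha^{(i)}e_\alpha^{(j)}=\binom{i+j}{i}e_\alpha^{(i+j)}$. By Lucas'
theorem, $e_\alpha^{(n)}$ is a multiple of a product of $\delta(n)$ operators
of the form $e_\alpha^{(p^i)}$, so $e_\alpha^{(n)}\in I^{\delta(n)}$.

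If $\mu\in W\lambda$ and $n=-\langle\mu,\alpha^\vee\rangle\ge0$, then
$e_\alpha^{(n)}V_\mu=V_{s_\alpha\mu}$. Indeed, no $\mu-j\alpha$ with $j>0$ is
a weight of $V$, so $\sum_je_\alpha^{(j)}V_\mu$ is stable under the $\SL_2$
belonging to $\alpha$, and therefore contains $V_{s_\alpha\mu}$. Take a
reduced expression $w_0=s_{\alpha_N}\cdots s_{\alpha_1}$ of the longest
element of $W$. The roots
$\beta_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$ list the positive roots
once each, and $N$ applications of the fact just noted give
\[
e_{\alpha_1}^{(a_{\beta_1})}\cdots e_{\alpha_N}^{(a_{\beta_N})}V_{w_0\lambda}
=V_\lambda\ne0.
\]
As $I^{p-1}=0$, this proves \eqref{eq:digits}.

\smallskip
\emph{Step 3: linkage.}
By Theorem~\ref{thm:linkage}, $\lambda+\rho\equiv w\rho\pmod{pX}$ for some
$w\in W$, and $w\ne1$ since $\lambda\notin pX$. Choose a simple root $\gamma$
such that $\alpha=-w\gamma$ is positive. Then
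$\langle\lambda+\rho,\alpha^\vee\rangle\equiv-1\pmod p$. So if $r$ is the
units digit of $a_\alpha$, then $r+\langle\rho,\alpha^\vee\rangle\ge p-1$.

Let $m$ be the height of the highest coroot. From a simple coroot on which
$\lambda$ is positive we can climb, through coroots, to the highest one by
adding one simple coroot at a time. So $a_\beta>0$ for at least $m$ positive
roots $\beta$, and \eqref{eq:digits} gives $\delta(a_\alpha)+m-1\le p-2$.
Altogether,
\[
p-1\le r+\langle\rho,\alpha^\vee\rangle\le\delta(a_\alpha)+m\le p-1.
\]
Hence $a_\alpha=r$, the coroot $\alpha^\vee$ is the highest one, and
$\langle\lambda+\rho,\alpha^\vee\rangle=p-1$. Both $\lambda+\rho$ and $\rho$
now satisfy the inequalities in Theorem~\ref{thm:linkage}. So $\lambda=0$, a
contradiction.
\end{proof}

\begin{prop}
\label{prop:reductive}
Suppose the connected unipotent subgroups of $G$ have nilpotency class less
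than $p$, as is the case if $p\ge h(G)$. Let $S$ be a subgroup of $G$ with
$S^\circ$ reductive and $(S:S^\circ)$ prime to $p$. Then $S$ is $G$-cr.
\end{prop}

\begin{proof}
Let $P=QL$ be a parabolic subgroup containing $S$, where $Q=R_u(P)$ and $L$ is
a Levi subgroup. We use the standard filtration of $Q$ (cf.\ \cite{ABS}).
Choose a maximal torus of $L$ and a cocharacter $\nu$ of $Z(L)$ such that the
roots of $Q$ are those with $\langle\gamma,\nu\rangle>0$. For $i\ge1$ let
$Q_i$ be generated by the root subgroups with $\langle\gamma,\nu\rangle\ge i$.
By the commutator formula, $Q_i$ is normal in $P$, and $V_i=Q_i/Q_{i+1}$ is a
vector group centralised by $Q$. The action of $L$ on $V_i$ is linear, because
it commutes with $\nu(a)$, which acts as the scalar $a^i$.

The $S$-module $V_i$ satisfies \eqref{eq:length}. Indeed, the operator there
sends the class of $q\in Q_i$ to that of $[u_1,[\dots,[u_{p-1},q]\dots]]$, and
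this commutator is trivial because $UQ$ is connected and unipotent. So
$H^1(S,V_i)=0$ by Lemma~\ref{lem:H1}.

Suppose $S\subseteq Q_iL$. Taking the $Q_i$-component modulo $Q_{i+1}$ gives a
cocycle $S\to V_i$, which must have the form $g\mapsto gv-v$. If $q\in Q_i$
lifts $v$, then $qSq^{-1}\subseteq Q_{i+1}L$. Starting from $i=1$ and
repeating, we conjugate $S$ into $L$ by an element of $Q$.
\end{proof}

\section{Saturation and maximal connected subgroups}
\label{sec:maximal}

The first half of the next proof borrows a device from Seitz's study of
maximal subgroups of exceptional groups \cite{seitz}: the sum of the positive
coroots of a maximal subgroup gives a labelling of the Dynkin diagram of $G$
in which no label exceeds $2$.

\begin{prop}
\label{prop:maximal}
Let $G$ be simple and simply connected, with $p\ge h(G)$. Let $M$ be a
semisimple subgroup which is maximal among the proper connected subgroups of
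$G$. Then $h(M)\le h(G)$, and $M$ is saturated.
\end{prop}

\begin{proof}
Fix a maximal torus $T_M$ and a Borel subgroup $T_MU_M$ of $M$, with $U_M$
unipotent. Let $\tau$ be the sum of the positive coroots of $M$. Then
$\langle\alpha,\tau\rangle$ is twice the height of $\alpha$, for each root
$\alpha$ of $M$. The Lie algebra $\mm=\Lie(M)$ is generated by its
$\tau$-weight spaces of weights $0$ and $\pm2$. For $p\ge5$ this holds because
the Chevalley structure constants are non-zero in $k$. For $p\le3$ we have
$\dim M<\dim G\le8$, so $M$ has only factors of type $A_1$ and no other
weights occur.

The group $N_G(\mm)^\circ$ contains $M$, so it equals $M$ or $G$. In both
cases it acts on $\mm$ with finite kernel, since $M\ne1$ is semisimple and $G$
is simple. So no non-trivial torus of $G$ centralises $\mm$.

Choose a maximal torus $T\supseteq T_M$ of $G$ and a base of the root system
of $G$ for which $\tau$ is dominant. Suppose $\langle\gamma,\tau\rangle>2$ for
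some simple root $\gamma$. Then no root involving $\gamma$ has $\tau$-weight
$0$ or $\pm2$. So the one-dimensional subtorus of $T$ killed by the other
simple roots centralises the generators of $\mm$, a contradiction. Thus
$\langle\gamma,\tau\rangle\le2$ for all simple roots $\gamma$, and so
\begin{equation}
\label{eq:weights}
\text{every weight of $\tau$ on $\Lie(G)$ is at most $2h(G)-2$.}
\end{equation}
Since $2h(M)-2$ is one of these weights, $h(M)\le h(G)$.

Let $U\supseteq U_M$ be the unipotent radical of a Borel subgroup of $G$. For
a positive root $\alpha$ of $M$, let $x_\alpha$ parametrise the root subgroup
and write $\log x_\alpha(t)=\sum_it^iY_i$ with $Y_i\in\Lie(U)$. By
equivariance, $Y_i$ has $\tau$-weight $i\langle\alpha,\tau\rangle\ge2i$. So by
\eqref{eq:weights} this polynomial has degree less than $p$. It agrees with
$t\log x_\alpha(1)$ at the $p$ points of $\mathbb F_p$, hence everywhere.
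Differentiating at $0$ shows that $\log x_\alpha(1)\in\Lie(U_M)$, so
$x_\alpha(t)\in\exp(\Lie(U_M))$ for all $t$.

Being a Lie subalgebra, $\Lie(U_M)$ is a subgroup for the
Baker--Campbell--Hausdorff law. So $\exp(\Lie(U_M))$ is a connected subgroup
of $U$ of dimension $\dim U_M$. It contains the root subgroups generating
$U_M$, and therefore equals $U_M$. Thus $U_M$ is saturated. Every unipotent
element of $M$ is $M$-conjugate into $U_M$, so $M$ is saturated too.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:sat}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $\dim G$. There is nothing to prove if $G$ is a torus or
if $H=G$. By Lemma~\ref{lem:formal}(i) and (ii), it is enough to treat the
images of $K$ and $H$ in each simple factor of the adjoint group of $G$. So
let $G$ be simple, with simply connected cover $\pi\colon\widetilde G\to G$.
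By Lemma~\ref{lem:formal}(i), we may replace $G$, $H$ and $K$ by
$\widetilde G$, $\widetilde H=\pi^{-1}(H)^\circ$ and
$\pi^{-1}(K)\cap\widetilde H$. So $G$ is now simple and simply connected, and
$H\ne G$.

Induction and Lemma~\ref{lem:formal}(iii) give the following.
\begin{itemize}
\item[$(*)$] If $K$ is $H'$-cr for a connected reductive subgroup
$H'\supseteq K$ of some proper Levi subgroup of $G$, then $K$ is $G$-cr.
\end{itemize}
So we may assume that $H$ lies in no proper Levi subgroup. As $H$ is $G$-cr by
Proposition~\ref{prop:reductive}, it is then $G$-ir. Choose a maximal proper
connected subgroup $M$ of $G$ containing $H$. It is $G$-ir, hence reductive by
Theorem~\ref{thm:BT}. It is semisimple, since the centraliser of a non-trivial
torus is a proper Levi subgroup of $G$. By Proposition~\ref{prop:maximal}, $M$
is saturated and $h(M)\le p$. So $K$ is $M$-cr by induction.

If $K$ is not $M$-ir, then it lies in a Levi subgroup $C_M(Z)$, where $Z$ is a
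non-trivial torus of $M$. By Lemma~\ref{lem:formal}(iii) it is $C_M(Z)$-cr.
Since $C_M(Z)\subseteq C_G(Z)$, we are done by $(*)$.

Finally, suppose $K$ is $M$-ir. Let $P$ be a parabolic subgroup of $G$
containing $K$, and put $S=M\cap P$. Then $S$ is $M$-ir because it contains
$K$, so $S^\circ$ is reductive by Theorem~\ref{thm:BT}. Both $M$ and $P$ are
saturated, so $(S:S^\circ)$ is prime to $p$ by Lemma~\ref{lem:sat}. By
Proposition~\ref{prop:reductive}, some Levi subgroup of $P$ contains $S$, and
hence $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sat}]
Both $H$ and $K$ are $G$-cr by Theorem~\ref{thm:main}. Since parabolic and
Levi subgroups are saturated, $H^\sat$ and $K^\sat$ are $G$-cr as well, so
their identity components are reductive by Theorem~\ref{thm:BT}. By
Lemma~\ref{lem:sat}, $H^\sat$ is connected and the number of components of
$K^\sat$ is prime to $p$. The connected unipotent subgroups of $H^\sat$ lie in
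$G$, so they have class less than $p$. Now apply
Proposition~\ref{prop:reductive} to $K^\sat\subseteq H^\sat$.
\end{proof}

\end{document}
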